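\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=31mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hP}{\widehat P}
\newcommand{\hQ}{\widehat Q}
\newcommand{\B}{\mathsf{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
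\newtheorem{standing}[theorem]{Standing assumption}

\begin{document}
\title{Sharp bias bounds for regularized optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the bias of the empirical regularized optimal transport cost depends on the regularization parameter $\eps$, for Lipschitz costs and the entropic ($p=1$) and $L^p$ penalties. Suppose that one marginal has a density bounded above and below on a $d$-dimensional domain; the other marginal is arbitrary. We show that the bias is at most of order $\eps^{-\gamma}/n$, with $\gamma=\max\{\frac{d-1}{1+d(p-1)},\frac1p\}$ and an extra logarithm when $p=d-1$. The exponent is optimal for every $p\in[1,\infty)$ and $d\ge1$. For entropic transport in dimension $d\geq 3$, it lowers the best known exponent from $4d+2$ to $d-1$, and we identify the worst-case bias for all sample sizes. We also find the optimal exponent in the $n^{-1/2}$ bound that holds under an assumption on the Minkowski dimension alone.
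\end{abstract}

\tableofcontents

\section{Introduction}

Let $P,Q$ be compactly supported probability measures and let $c$ be a cost function. For $\eps>0$ and $p\in[1,\infty)$, the regularized optimal transport cost is
\[
F(P,Q):=\inf_{\pi\in\Pi(P,Q)}\int c\,d\pi+\eps\int\phi_p\Bigl(\frac{d\pi}{d(P\otimes Q)}\Bigr)d(P\otimes Q),
\]
where $\phi_1(t)=t\log t$ and $\phi_p(t)=(t^p-1)/p$ for $p>1$. The cases $p=1$ and $p=2$ are entropic (EOT) and quadratically regularized (QOT) optimal transport. Let $\hP,\hQ$ be the empirical measures of independent i.i.d.\ samples $X_1,\dots,X_n\sim P$ and $Y_1,\dots,Y_n\sim Q$. The variance of $F(\hP,\hQ)$ is at most $4\|c\|_\infty^2/n$ for every $\eps$ \cite[Proposition~3.3]{GNS}. The statistical effect of the regularization is therefore carried by the bias
\[
\B_n:=\EE\bigl[F(\hP,\hQ)\bigr]-F(P,Q)\ \geq 0.
\]

For EOT with fixed $\eps$, rates of order $n^{-1/2}$ go back to \cite{Genevay,MNW}, and rates of order $n^{-1}$ for the bias to \cite{dB,RS}. Stromme \cite{Stromme} obtained both with constants polynomial in $1/\eps$ for Lipschitz costs. Bounds that are uniform in $\eps$ were given in \cite{GH}, and unbounded supports and other divergences were treated in \cite{HW}.

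To our knowledge, the strongest results for Lipschitz costs are those of Gonz\'alez-Sanz, Nutz and Stromme \cite{GNS}. If $\alpha$ exceeds the Minkowski dimension of one of the supports, they prove the slow rate
\begin{equation}\label{eq:oldslow}
\B_n\lesssim \eps^{-\frac{\alpha}{2(1+\alpha(p-1))}}\,n^{-1/2}.
\end{equation}
If both marginals have densities bounded above and below on convex subsets of $\R^d$, they prove, for $n$ large enough, the fast rate
\begin{equation}\label{eq:oldfast}
\B_n\lesssim \eps^{-\left(3d+2+\frac{d}{1+d(p-1)}\right)}\,n^{-1},\qquad p\in[1,2].
\end{equation}

\subsection{Summary of contributions}

We find the optimal power of $\eps$ in both estimates. In addition, we extend the fast rate to all $p\in[1,\infty)$ and all $n$, and we remove the density assumption on one of the marginals. In the statements below, $\eps\in(0,1]$ and the cost is bounded, Borel and $L$-Lipschitz in its first variable. The constants depend on $Q$ and $c$ only through $L$.

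\begin{theorem}[Slow rate]\label{th:slow}
Let $p\in[1,\infty)$, and let $\alpha>2$ exceed the upper Minkowski dimension of the support of $P$. Then
\[
\B_n\lesssim \eps^{-\frac{\alpha-2}{2(1+\alpha(p-1))}}\,n^{-1/2}.
\]
If that dimension is less than $2$, then $\B_n\lesssim n^{-1/2}$.
\end{theorem}

When $c$ is Lipschitz in both variables, the smaller of the two dimensions can be used. Our main result is the fast rate. Put
\[
R:=\begin{cases}
\eps^{-\frac{d-1}{1+d(p-1)}}&\text{if }p<d-1,\\
\eps^{-1/p}\log(e/\eps)&\text{if }p=d-1,\\
\eps^{-1/p}&\text{if }p>d-1.
\end{cases}
\]

\begin{theorem}[Fast rate]\label{th:fast}
Let $P$ have a density bounded away from zero and infinity on a convex body in $\R^d$, or more generally on the closure of a bounded connected Lipschitz domain. Let $Q$ be any compactly supported probability measure. Then
\[
\B_n\lesssim R/n\qquad\text{for all }p\in[1,\infty)\text{ and }n\geq1.
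\]
\end{theorem}

For EOT with $d\ge3$, the factor $\eps^{-(4d+2)}$ in \eqref{eq:oldfast} becomes $\eps^{-(d-1)}$. For QOT, the exponent in \eqref{eq:oldfast} is larger than $3d+2$, whereas ours is less than $1$ in every dimension. More generally, our exponent is below $1/(p-1)$ for all $p>1$. For $p>2$, we know of no earlier bound of order $1/n$.

\begin{theorem}[Optimality]\label{th:lower}
Let $P$ be uniform on $[0,1]^d$, and let $\B_n^*$ be the supremum of $\B_n$ over all $Q$ and all costs with $L=1$. For $\eps\le\eps_0(p,d)$, the following hold.
\begin{enumerate}
\item If $p<d-1$, then $\B_n^*\asymp\min\{n^{-1/d},R/n\}$ for all $n\ge1$.
\item If $p>d-1$, then $\B_n^*\asymp R/n$ for all $n\geq\eps^{-2/p}$.
\item If $p=d-1$, then $\B_n^*\gtrsim\eps^{-1/p}/n$ for all $n\ge\eps^{-2/p}$. If $(p,d)=(1,2)$, then also $\liminf_n n\B_n^*\gtrsim R$.
\end{enumerate}
The lower bounds hold already for $Q=P$ and costs that are Lipschitz in both variables.
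\end{theorem}

The transition at $p=d-1$ reflects two different worst cases. The plan may concentrate at the length scale $\ell=\eps^{1/(1+d(p-1))}$, and then each of $\ell^{-d}$ cells contributes $\ell/n$ to the bias. It may instead concentrate on slabs of thickness $\eps^{1/p}$, and then a fluctuation of mass has to cross $\eps^{-1/p}$ slabs in succession.

Two points are left open. We do not know whether the logarithm in $R$ is needed when $p=d-1\geq2$. For $p\geq d-1$, we also do not determine the order of $\B^*_n$ at small sample sizes.

\subsection{Proof strategies}

As in \cite{RS,Stromme,GNS}, we expand the empirical dual objective around the population potentials. For the slow rate, we estimate the linear term by chaining down to the scale $\ell$, and use the Cauchy--Schwarz inequality only below that scale.

For the fast rate, we view the second-order term as an electrical network. The proof of \eqref{eq:oldfast} bounds the spectral gap of this network, as do the error bounds and stability estimates for QOT in \cite{GNR,GN}. We bound its effective resistance instead, by summing over the level sets of a potential. This method is classical; see \cite{Mazya} and, for graphs, \cite{BK}. The new input is Lemma~\ref{le:cut}: although the plan may be highly nonlocal, every thin band of the network has conductance at least of the order of a Euclidean perimeter. It gives a deterministic second-order estimate in total variation, which settles the sampling of $Q$.

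Sampling $P$ is harder, because the plan may vary on scales much smaller than the spacing of the sample. We show that the empirical second-order term still dominates the population one, up to an error of order $R/n$. Here we follow the spirit of the small-ball and offset methods \cite{Mendelson,LRS}, and we reduce the dimension by subsampling the other marginal. The linear term is then handled with a stopped martingale.

\paragraph{Organization of the paper}
Section~\ref{se:prelim} fixes notation. Sections~\ref{se:slow}, \ref{se:fast} and~\ref{se:lower} treat the slow rate, the fast rate and the lower bounds. The corresponding proofs are in Appendices~\ref{ap:slow}, \ref{ap:fast} and~\ref{ap:lower}.

\section{Preliminaries}\label{se:prelim}

\begin{standing}
We have $p\in[1,\infty)$ and $\eps\in(0,1]$. The measures $P,Q$ have compact supports $\Omega\subset\R^d$ and $\Omega'\subset\R^{d'}$. The cost $c$ is bounded and Borel, and $|c(x,y)-c(x',y)|\le L|x-x'|$.
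\end{standing}

Fix $x_0\in\Omega$. Subtracting $c(x_0,y)$ from the cost does not change the bias, so we assume $|c|\le L\operatorname{diam}\Omega$. Unless stated otherwise, constants $C$ and those in $\lesssim$ depend only on $p$, $L$, $P$ and, where it appears, $\alpha$. We write $\mu h=\int h\,d\mu$ and $(u\oplus v)(x,y)=u(x)+v(y)$. The class of $L$-Lipschitz functions on $\Omega$ vanishing at $x_0$ is $\cL$. The logarithm of the $A$-covering number of a class $\mathcal W$ in the supremum norm is $H(\mathcal W,A)$. All random suprema below are over classes that are separable in this norm.

Let $\psi$ be the convex conjugate of $\phi_p$, and set
\[
\varrho(z):=\psi'(z/\eps)=\begin{cases}(z_+/\eps)^{1/(p-1)},&p>1,\\ e^{z/\eps-1},&p=1,\end{cases}
\qquad \sigma(z):=\eps\varrho(z)^{p-1}.
\]
Thus $\sigma(z)=z_+$ for $p>1$ and $\sigma=\eps$ for $p=1$. In both cases, whenever $\varrho(z)>0$,
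\begin{equation}\label{eq:incr}
|\varrho(z+t)-\varrho(z)|\gtrsim\varrho(z)\min\{1,|t|/\sigma(z)\},\qquad t\in\R.
\end{equation}
For probability measures $\mu$ on $\Omega$ and $\nu$ on $\Omega'$, the dual objective is
\[
\Phi_{\mu,\nu}(f,g):=\mu f+\nu g-\eps\int\psi\bigl((f\oplus g-c)/\eps\bigr)\,d\mu\,d\nu.
\]

\begin{proposition}[{\cite[Proposition~2.3]{GNS}}]\label{pr:dual}
We have $F(\mu,\nu)=\max\Phi_{\mu,\nu}$. There is a maximizer with $f\in\cL$ and $\|g\|_\infty\lesssim1$ such that $z:=f\oplus g-c$ and $\rho:=\varrho(z)$ satisfy
\begin{equation}\label{eq:foc}
\int\rho(x,y)\,d\nu(y)=1\ \text{ for all }x\in\Omega,\qquad \int\rho(x,y)\,d\mu(x)=1\ \text{ for all }y\in\Omega'.
\end{equation}
Conversely, every bounded solution $(f,g)$ of \eqref{eq:foc} is a maximizer.
\end{proposition}

We call such a pair potentials for $(\mu,\nu)$. For any bounded $f,g$, with $z$ and $\rho$ as above, put $\Delta(h):=\int_0^h[\varrho(z+t)-\varrho(z)]\,dt\geq0$. Then, for all $\mu,\nu$,
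\begin{equation}\label{eq:expand}
\Phi_{\mu,\nu}(f+u,g+v)=\Phi_{\mu,\nu}(f,g)+\int\bigl[(u\oplus v)(1-\rho)-\Delta(u\oplus v)\bigr]d\mu\,d\nu .
\end{equation}
Maximizing over $f$ first gives $F(\mu,\nu)=\max_g\{\mu(Tg)+\nu g\}$, where
\[
Tg(x):=\max_{a\in\R}\Bigl\{a-\eps\int\psi\bigl((a+g(y)-c(x,y))/\eps\bigr)d\nu(y)\Bigr\}
\]
is $L$-Lipschitz. Hence $F$ is convex in each marginal and $W_1$-continuous in the first. We sample one marginal at a time:
\[
\B^{(1)}_n(\nu):=\EE F(\hP,\nu)-F(P,\nu),\qquad \B_n^{(2)}:=\EE F(P,\hQ)-F(P,Q).
\]
Both quantities are nonnegative, and conditioning on $\hQ$ shows that
\begin{equation}\label{eq:split}
\B_n^{(2)}\le\B_n\le\sup_\nu\B_n^{(1)}(\nu)+\B_n^{(2)}.
\end{equation}
The next bound is the argument of \cite{HSM,GH}.

\begin{lemma}\label{le:unif}
If $H(\cL,A)\lesssim A^{-\gamma}$, then $\B^{(1)}_n(\nu)$ and $\B_n^{(2)}$ are at most a constant times $n^{-1/2}$, $n^{-1/2}\log(2n)$ or $n^{-1/\gamma}$, according as $\gamma<2$, $\gamma=2$ or $\gamma>2$.
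\end{lemma}

\begin{proof}
We have $F(\hP,\nu)-F(P,\nu)\le\sup_{f\in\cL}(\hP-P)f$. Similarly, $F(P,\hQ)-F(P,Q)\le\sup_{f\in\cL}(\hQ-Q)T'f$, where $T'$ is the analogue of $T$ in the other variable. As $T'$ is $1$-Lipschitz in the supremum norm, Dudley's truncated entropy bound applies to both suprema.
\end{proof}

The hypothesis holds for $\gamma=d$ \cite{KT}. It also holds for every $\gamma>\dim_M\Omega$, as one sees by rounding the values of $f$ on a net of $\Omega$.

\section{The slow rate}\label{se:slow}

Theorem~\ref{th:slow} rests on the following estimate for the linear term in \eqref{eq:expand}. It is symmetric in the two variables.

\begin{lemma}\label{le:chain}
Let $\rho\geq0$ satisfy \eqref{eq:foc}, let $\widehat\mu$ be the empirical measure of $n$ samples from $\mu$, and put $\xi:=1-\int\rho(x,\cdot)\,d\widehat\mu(x)$. Let $\mathcal W$ be a class of functions bounded by $C$, with $H(\mathcal W,A)\lesssim A^{-\gamma}$ for some $\gamma>2$. If the random function $\widehat w$ is always within $L^2(\nu)$-distance $A_0$ of $\mathcal W$, then
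\[
\EE\,\nu(\widehat w\xi)\lesssim\bigl(A_0^{1-\gamma/2}+A_0\|\rho\|_{L^2(\mu\otimes\nu)}\bigr)n^{-1/2}.
\]
\end{lemma}

For a Lipschitz cost and $p\in(1,2]$, the regularization error is $O(\eps^{1/(1+\alpha(p-1))})$; see \cite{EN} and \cite[Lemma~3.20]{GNS}. Combining this with Theorem~\ref{th:slow} improves the rate $n^{-1/(\alpha+2)}$ of \cite{GNS} for estimating the unregularized cost $\mathrm{OT}$.

\begin{corollary}
Let $c$ be Lipschitz, $p\in(1,2]$ and $\alpha$ as in Theorem~\ref{th:slow}. For $\eps=n^{-(1+\alpha(p-1))/\alpha}$, we have $|\EE F(\hP,\hQ)-\mathrm{OT}|\lesssim n^{-1/\alpha}$.
\end{corollary}

\begin{remark}[Quadratic cost]
Let $c=|x-y|^2$ and $d=d'\geq5$, and allow constants to depend on both supports. Then $Tg-|x|^2$ is concave, as a partial maximum of a jointly concave function. Bounded Lipschitz concave functions on a ball have entropy $O(A^{-d/2})$ \cite{Bronshtein}. As in \cite{Chizat,GH}, the proof of Lemma~\ref{le:unif} therefore gives $\B_n\lesssim n^{-2/d}$ for all $\eps$. The regularization error of QOT is $O(\eps^{2/(d+2)})$ \cite[Corollary~3.14]{EN}. Hence QOT with $\eps=n^{-(d+2)/d}$ estimates $\mathrm{OT}$ at rate $n^{-2/d}$, compared with $n^{-2/(d+4)}$ in \cite{GNS}.
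\end{remark}

\section{Stability and the fast rate}\label{se:fast}

\begin{assumption}\label{as:P}
The set $\Omega$ is the closure of a bounded connected Lipschitz domain in $\R^d$, and $P$ has a density bounded away from zero and infinity on $\Omega$.
\end{assumption}

This assumption is in force in the present section and in Appendix~\ref{ap:fast}. It implies that balls of radius $r\le1$ centered in $\Omega$ have $P$-measure of order $r^d$. It also implies the Sobolev--Poincar\'e inequality \cite{Mazya}
\begin{equation}\label{eq:sob}
\|\Theta-P\Theta\|_{L^{d/(d-1)}(P)}\lesssim P|\nabla\Theta|\qquad\text{for Lipschitz }\Theta,
\end{equation}
with the $L^\infty$ norm when $d=1$. We set $\ell:=\eps^{1/(1+d(p-1))}$ and note that
\begin{equation}\label{eq:R}
R\asymp\ell^{1-d}\sum_{r}(r/\ell)^{1-\frac{d-1}p}=\eps^{-1/p}\sum_r r^{1-\frac{d-1}{p}},
\end{equation}
where $r$ runs over the numbers $\ell,2\ell,4\ell,\dots$ not exceeding $1$.

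\subsection{Conductance and stability}

We begin with a variant of the density bounds in \cite{Stromme,GNS}.

\begin{lemma}\label{le:density}
There is a number $N\geq2$ with $N\asymp\ell^{-d}$ such that the following holds. If $\theta\in(0,1]$, $\mu\geq\theta P$, and $z$ is $2L$-Lipschitz on $\Omega$ with $\mu\varrho(z)\le2$, then $\varrho(z)\le N/\theta$ and $\sigma(z)\lesssim\ell\theta^{1-p}$.
\end{lemma}

\begin{definition}
A bounded Borel function $z$ on $\Omega\times\Omega'$ is \emph{admissible} for a probability measure $\nu$ if it is $2L$-Lipschitz in $x$ and $\rho=\varrho(z)$ satisfies
\[
\int\rho(x,y)\,d\nu(y)=1\ \text{ for all }x,\qquad \tfrac12\le\int\rho(x,y)\,dP(x)\le\tfrac32\ \text{ for all }y.
\]
\end{definition}

For admissible $z$, we have $\rho\le N$ and $\sigma(z)\lesssim\ell$. We assign to the pair $(x,y)$ the conductance $\kappa:=\one_{\{\rho>1/16\}}\,\rho/\sigma(z)$. The conductance between disjoint Borel sets $S_+,S_-\subset\Omega'$ is
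\[
\cC:=P\min\{k_+,k_-\},\qquad k_\pm(x):=\int_{S_\pm}\kappa(x,y)\,d\nu(y).
\]

\begin{lemma}[Conductance of a thin band]\label{le:cut}
There is a constant $\eta_*>0$ with the following property. Let $z$ be admissible for $\nu$, let $V\in[\frac1{4N},1]$, and put $w(V):=(\eps V^{1-1/d})^{1/p}$. If $\Omega'$ is partitioned into Borel sets $S_+,S_0,S_-$ with $\nu(S_\pm)\geq V$ and $\nu(S_0)\le\eta_*w(V)$, then $\cC\gtrsim V^{1-1/d}$.
\end{lemma}

Doubling the volume of a level set from $V$ to $2V$ takes about $V/w(V)$ such bands. Their resistances add up to the term of \eqref{eq:R} with $r^d=V$. This is the idea behind the next result.

\begin{theorem}[Stability]\label{th:stab}
Let $z$ be admissible for $\nu$, let $h=u\oplus v$ be bounded, and put
\[
J:=\varrho(z+h)-\varrho(z),\qquad j_1:=\int J\,d\nu,\qquad j_2:=\int J\,dP.
\]
Suppose that $P|j_1|+\nu|j_2|\le\delta$ and $|j_1|,|j_2|\le N\delta$, where $\delta\le\eps\ell^{d-1}/C$ for a sufficiently large constant $C$. Then
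\[
\int Jh\,dP\,d\nu\lesssim R\delta^2.
\]
\end{theorem}

\subsection{Fast bias bound}

Write $\|\cdot\|$ for the total variation norm.

\begin{proposition}\label{pr:Q}
If $(f,g)$ are potentials for $(P,\nu)$, then for every probability measure $\nu'$ on $\Omega'$,
\[
0\le F(P,\nu')-\Phi_{P,\nu'}(f,g)\lesssim R\|\nu'-\nu\|^2.
\]
Consequently, $\B_n^{(2)}\lesssim R/n$.
\end{proposition}

\begin{proposition}\label{pr:P}
We have $\B_n^{(1)}(\nu)\lesssim R/n$, uniformly in $\nu$.
\end{proposition}

Theorem~\ref{th:fast} follows from these two propositions and \eqref{eq:split}.

\section{Lower bounds}\label{se:lower}

We use the torus model of \cite[Example~3.15]{GNS}. Let $P=Q$ be uniform on $[0,1]^d$, and let $c$ be the distance on $\R^d/\mathbb Z^d$.

\begin{proposition}\label{pr:lower}
Let $r\geq C\ell$, where $C$ is sufficiently large, $1/r\in\mathbb N$ and $nr^d\ge1$. Then
\begin{equation}\label{eq:lower}
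\B_n\gtrsim\min\Bigl\{\frac{r^{1-d/2}}{\sqrt n},\ \frac{r^{2-d}}{n\ell}\Bigr\}.
\end{equation}
If $(p,d)=(1,2)$ and $\eps$ is small, then also $\liminf_n n\B_n\gtrsim\eps^{-1}\log(e/\eps)$.
\end{proposition}

Choosing $1/r=\lfloor\min\{(C\ell)^{-1},n^{1/d}\}\rfloor$ gives $\B_n\gtrsim\min\{n^{-1/d},\ell^{1-d}/n\}$. Next, replace the cost by the torus distance between the first coordinates. By \eqref{eq:foc}, the problem then reduces to the one with $d=1$, where $\ell=\eps^{1/p}$. Taking $r=1$ gives $\B_n\gtrsim\min\{n^{-1/2},\eps^{-1/p}/n\}$. Together with Theorem~\ref{th:fast} and Lemma~\ref{le:unif}, this proves Theorem~\ref{th:lower}.

For $n\asymp\ell^{-d}$, the first of these bounds reads $\B_n\gtrsim\ell^{1-d/2}n^{-1/2}$. Hence, for $d\geq3$, the exponent in Theorem~\ref{th:slow} cannot be lowered below its value at $\alpha=d$.

\appendix

\section{Proofs of Section~\ref{se:slow}}\label{ap:slow}

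\begin{proof}[Proof of Lemma~\ref{le:chain}]
For fixed $w$, we have $\nu(w\xi)=(\mu-\widehat\mu)\int w\rho\,d\nu$ and $|\int w\rho\,d\nu|\le\|w\|_\infty$. By Hoeffding's inequality and chaining, the expected maximum of $\nu(w\xi)$ over an $A_0$-net of $\mathcal W$ is $O(A_0^{1-\gamma/2}n^{-1/2})$. The function $\widehat w$ is within $L^2(\nu)$-distance $2A_0$ of this net. The remainder is bounded by the Cauchy--Schwarz inequality and $\EE\,\nu\xi^2\le\|\rho\|_{L^2}^2/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:slow}]
The second claim follows from Lemma~\ref{le:unif}. For the first, fix $\gamma$ with $\max\{2,\dim_M\Omega\}<\gamma<\alpha$. In this proof, put $\ell:=\eps^{1/(1+\gamma(p-1))}$ and $A_0:=C\ell\log(e/\eps)$. By \cite[Lemmas~3.6 and~3.11]{GNS} with radius $\ell$, the optimal density for $(P,\nu)$ satisfies $\|\rho\|_{L^2}^2\lesssim\ell^{-\gamma}$, uniformly in $\nu$.

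Let $(f,g)$ and $(\widehat f,\widehat g)$ be potentials for $(P,\nu)$ and $(\hP,\nu)$, and let $\xi=1-\int\rho\,d\hP$. By \eqref{eq:expand},
\[
\B_n^{(1)}(\nu)\le\EE\,\nu\bigl((\widehat g-g)\xi\bigr)=\EE\,\nu(\widehat g\xi).
\]
For $f'\in\cL$, put $(f')^c(y):=\min_x\{c(x,y)-f'(x)\}$. These functions form a bounded class $\mathcal W$ with $H(\mathcal W,A)\lesssim A^{-\gamma}$. With $\widehat z=\widehat f\oplus\widehat g-c$, we have
\[
M:=\widehat g-\widehat f^{\,c}=\max_{x\in\Omega}\widehat z(x,\cdot),\qquad 0\le M\lesssim1,
\]
where the lower bound comes from \eqref{eq:foc}. If $M(y)>t$, then $\widehat z(x_i,y)>t/2$ at some point $x_i$ of a fixed $t/(4L)$-net of $\Omega$. Applying Markov's inequality and \eqref{eq:foc} at each $x_i$ gives
\[
\nu(M>t)\lesssim t^{-\gamma}/\varrho(t/2).
\]
The right-hand side is of order $(\ell/t)^{\gamma+1/(p-1)}$ if $p>1$, and $t^{-\gamma}e^{-t/(2\eps)}$ if $p=1$. In either case $\|M\|_{L^2(\nu)}\le A_0$. Lemma~\ref{le:chain} now yields
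\[
\B_n^{(1)}(\nu)\lesssim\ell^{1-\gamma/2}\log(e/\eps)\,n^{-1/2}.
\]
The same bound holds for $\B_n^{(2)}$: exchange the variables and take $\mathcal W=\cL$, which contains the empirical potential. Finally, $\frac{\gamma-2}{2(1+\gamma(p-1))}$ is strictly increasing in $\gamma$, so replacing $\gamma$ by $\alpha$ absorbs the logarithm.
\end{proof}

\section{Proofs of Section~\ref{se:fast}}\label{ap:fast}

\subsection{Conductance}

\begin{proof}[Proof of Lemma~\ref{le:density}]
Integrating over the ball of radius $\ell$ around $x$ gives $\varrho(z(x)-2L\ell)\lesssim\ell^{-d}/\theta$. Moreover, $\varrho(t+2L\ell)\lesssim\varrho(t)+\ell^{-d}$ for all $t$. Indeed, $\varrho(\ell)=\ell^{-d}$ if $p>1$, and $\ell=\eps$ if $p=1$. This bounds $\varrho(z)$. The bound on $\sigma$ follows since $\eps\ell^{-d(p-1)}=\ell$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:cut}]
Write $w=w(V)$. We have $w\le1$. Since $V\gtrsim\ell^d$, we also have
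\begin{equation}\label{eq:wV}
w/V=(\ell^d/V)^{(p-1+1/d)/p}\lesssim1.
\end{equation}

\emph{Step 1: Two large sets in $\Omega$.} Put
\[
s_\pm(x):=\int_{S_\pm}\rho\one_{\{\rho>1/16\}}d\nu,\qquad s_0(x):=\int_{S_0}\rho\,d\nu,\qquad E_\pm:=\{s_\pm\geq3/4\}.
\]
Then $s_++s_0+s_-\geq15/16$. Outside $E_+$, either $s_-\geq1/16$ or $s_0\geq1/8$. With the symmetric statement for $E_-$, this gives
\[
s_\pm\le\one_{E_\pm}+16\min\{s_+,s_-\}+8s_0.
\]
Admissibility implies $Ps_\pm\geq V/3$, $Ps_0\le\frac32\nu(S_0)$ and $s_\pm\lesssim\ell k_\pm$. Therefore
\[
V/3\le P(E_\pm)+C\ell\,\cC+12\nu(S_0).
\]
By \eqref{eq:wV}, the last term is at most $V/12$ if $\eta_*$ is small. If $C\ell\,\cC\geq V/12$, then $\cC\gtrsim V/\ell\gtrsim V^{1-1/d}$ and we are done. We may thus assume that $P(E_\pm)\geq V/6$.

\emph{Step 2: A trimmed density.} Let $m(y):=1/16$ on $S_+\cup S_-$ and $m(y):=1/w$ on $S_0$. For $t\in\R$ and $\lambda\geq0$, define
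\[
G_y(t,\lambda):=\bigl(\varrho(t)-\lambda\varrho(t)/\sigma(t)-m(y)\bigr)_+,
\]
with $G_y=0$ if $\varrho(t)=0$. This function is locally Lipschitz. Where it is positive, we have $\varrho(t)>m(y)$ and $\lambda<\sigma(t)$, and hence
\begin{equation}\label{eq:G}
\partial_\lambda G_y=-\varrho/\sigma,\qquad |\partial_tG_y|\lesssim\varrho/\sigma.
\end{equation}
The map $\lambda\mapsto\int G_y(z(x,y),\lambda)\,d\nu(y)$ is continuous, is strictly decreasing while positive, and vanishes for large $\lambda$. At $\lambda=0$ it is at least $1-1/16-\nu(S_0)/w\geq7/8$, provided that $\eta_*\le1/16$. It therefore takes the value $3/4$ at a unique point $\lambda(x)$.

By \eqref{eq:G}, $G_y(z(x',y),\lambda+C|x-x'|)\le G_y(z(x,y),\lambda)$ for all $y$ and $\lambda$. Thus $x\mapsto\lambda(x)$ is $C$-Lipschitz. It follows that $\rho^0(x,y):=G_y(z(x,y),\lambda(x))$ is Lipschitz in $x$ and satisfies
\[
0\le\rho^0\le\rho,\qquad\int\rho^0d\nu=\tfrac34,\qquad|\nabla_x\rho^0|\lesssim\kappa\one_{\{\rho>m\}}\quad\text{a.e.}
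\]

\emph{Step 3: Isoperimetry.} Put $\Theta_i:=\int_{S_i}\rho^0d\nu$ for $i\in\{+,0,-\}$. Then $|\nabla\Theta_\pm|\lesssim k_\pm$. On $\{\rho>1/w\}$ we have $\sigma\geq\eps w^{1-p}=w/V^{1-1/d}$, so $|\nabla\Theta_0|\lesssim s_0V^{1-1/d}/w$. As the sum of the three functions is constant,
\[
|\nabla\Theta_+|\lesssim\min\{k_+,k_-\}+s_0V^{1-1/d}/w.
\]
The trimming removes mass $1/4$ for each $x$, so $\Theta_+\geq1/2$ on $E_+$. On $E_-$ we have $\Theta_+\le1-s_-\le1/4$. By \eqref{eq:sob},
\[
V^{1-1/d}\lesssim P|\nabla\Theta_+|\lesssim\cC+\eta_*V^{1-1/d}.
\]
The claim follows for small $\eta_*$.
\end{proof}

\subsection{Stability}

\begin{proof}[Proof of Theorem~\ref{th:stab}]
Put $\cE:=\int Jh\,dP\,d\nu=P(uj_1)+\nu(vj_2)$. Note that $J$ has the sign of $h$ and that $Pj_1=\nu j_2$. Let $q(t):=\inf\{a:\nu(v\le a)\geq t\}$.

\emph{Step 1: One band.} Let $\frac1{4N}\le V\le t<t'\le1-V$ with $t'-t\le\eta_*w(V)$. We claim that
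\begin{equation}\label{eq:band}
q(t')-q(t)\lesssim\delta/V^{1-1/d}.
\end{equation}
Write $a=q(t)$ and $b=q(t')$, and assume $a<b$. The sets $S_-=\{v\le a\}$, $S_0=\{a<v<b\}$ and $S_+=\{v\geq b\}$ satisfy the hypotheses of Lemma~\ref{le:cut}. Let $\chi(s):=\min\{(s-a)_+,b-a\}$. Then
\[
\int J\,\bigl(\chi(v)-\chi(-u)\bigr)\,dP\,d\nu=\nu(\chi(v)j_2)-P(\chi(-u)j_1)\le(b-a)\delta,
\]
and the integrand on the left is nonnegative.

Fix $x$. If $-u(x)\le(a+b)/2$, then $h$ and $\chi(v)-\chi(-u)$ are both at least $(b-a)/2$ on $S_+$. Otherwise both are at most $-(b-a)/2$ on $S_-$. On the set in question, \eqref{eq:incr} gives $|J|\gtrsim\kappa\min\{\eps,b-a\}$, because $\sigma\gtrsim\eps$ where $\kappa>0$. Integrating, we obtain
\[
\min\{\eps,b-a\}\,\cC\lesssim\delta.
\]
By Lemma~\ref{le:cut}, $\cC\gtrsim V^{1-1/d}\gtrsim\ell^{d-1}$. The smallness of $\delta$ then forces the minimum to equal $b-a$, which proves \eqref{eq:band}.

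\emph{Step 2: Summing the bands.} Put $V_0:=1/(4N)$ and $I=[a_0,b_0]:=[q(V_0),q(1-V_0)]$. Consider $V=2^kV_0<1/2$. By \eqref{eq:wV}, the interval $[V,\min\{2V,1/2\}]$ splits into $O(V/w(V))$ intervals to which \eqref{eq:band} applies. The same holds for its reflection about $1/2$. Using \eqref{eq:R},
\[
b_0-a_0\lesssim\delta\sum_V\frac{V^{1/d}}{w(V)}=\delta\,\eps^{-1/p}\sum_V\bigl(V^{1/d}\bigr)^{1-\frac{d-1}p}\lesssim R\delta.
\]

\emph{Step 3: The tails.} Let $\tilde u:=\operatorname{dist}(-u,I)$, $\tilde v:=\operatorname{dist}(v,I)$ and $\omega(t):=\min\{t^2/\ell,|t|\}$. By \eqref{eq:incr} and $\sigma\lesssim\ell$, we have $Jh\gtrsim\rho\,\omega(h)$. Since $\nu(v\notin I)\le1/(2N)$ and $\rho\le N$, we have $\int_{\{v\in I\}}\rho\,d\nu\geq1/2$ for every $x$. On $\{v\in I\}$ we have $|h|\geq\tilde u$, so $P\omega(\tilde u)\lesssim\cE$. Integrating $\omega(\tilde v)\le4\omega(h)+4\omega(\tilde u)$ against $\rho\,dP\,d\nu$ then gives $\nu\omega(\tilde v)\lesssim\cE$.

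For $t\geq0$ and $0\le j\le\eta$, one has $tj\le\eta\,\omega(t)+\ell j^2/\eta$. We apply this with a small constant $\eta$. This is allowed because $\eps\le\ell$ makes $N\delta$ small. Since $Pj_1^2+\nu j_2^2\le N\delta^2$,
\begin{align*}
\cE=P\bigl((u+a_0)j_1\bigr)+\nu\bigl((v-a_0)j_2\bigr)
&\le(b_0-a_0)\delta+P(\tilde u|j_1|)+\nu(\tilde v|j_2|)\\
&\le CR\delta^2+\tfrac12\cE+C\ell N\delta^2.
\end{align*}
As $\ell N\lesssim R$, the proof is complete.
\end{proof}

\subsection{Sampling the second marginal}

The following observation removes the smallness condition on $\delta$. Let $G$ be convex on $[0,1]$ with subgradients $G'(s)$. Suppose that $G(t)\le G(s)+G'(s)(t-s)+K(t-s)^2$ whenever $|t-s|$ is below a fixed positive threshold. Adding the inequalities for $(s,t)$ and $(t,s)$ gives $G'(t)-G'(s)\le2K(t-s)$ for nearby $s<t$, and hence for all $s<t$. Therefore
\begin{equation}\label{eq:subdiv}
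G(1)\le G(0)+G'(0)+K.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pr:Q}]
Let $z,\rho$ and $z',\rho'$ belong to $(P,\nu)$ and $(P,\nu')$, respectively. By \eqref{eq:expand} and \eqref{eq:foc},
\[
F(P,\nu')-\Phi_{P,\nu'}(f,g)\le\int(z'-z)(1-\rho)\,dP\,d\nu'=\int(z-z')(\rho-\rho')\,dP\,d\nu'.
\]
The function $z'$ is admissible for $\nu'$. For $h=z-z'$, we have $j_2=0$ and $j_1=\int\rho\,d(\nu'-\nu)$. Hence Theorem~\ref{th:stab} applies with $\delta=\|\nu'-\nu\|$, as long as this is small. The first claim follows by applying \eqref{eq:subdiv} to $G(t)=F(P,(1-t)\nu+t\nu')$.

Next, $\nu_k:=\frac1n\sum_{i\le k}\delta_{Y_i}+(1-\frac kn)Q$ is a martingale from $Q$ to $\hQ$ with $\|\nu_{k+1}-\nu_k\|\le2/n$. Since $\Phi_{P,\nu'}(f,g)$ is affine in $\nu'$, the first claim gives $\EE F(P,\nu_{k+1})\le\EE F(P,\nu_k)+CR/n^2$. Summing over $k$ proves the second claim.
\end{proof}

\subsection{Sampling the first marginal}

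Fix $\nu$, and let $f,g,z,\rho,\Delta$ belong to $(P,\nu)$. For bounded $v$, define
\[
D_v(x):=\min_{a\in\R}\int\Delta(a+v)(x,y)\,d\nu(y)\geq0,\qquad \xi(y):=1-\int\rho(x,y)\,d\hP(x).
\]
Let $\mu_t:=(1-t)P+t\hP$. Maximizing \eqref{eq:expand} over $u$ and $v$ gives
\begin{equation}\label{eq:Gamma}
\Gamma(t):=F(\mu_t,\nu)-\Phi_{\mu_t,\nu}(f,g)=\max_v\bigl\{t\,\nu(v\xi)-\mu_tD_v\bigr\}.
\end{equation}
We have $\Gamma\geq0$, $\Gamma(0)=0$ and $\EE\Gamma(1)=\B_n^{(1)}(\nu)$. Neither $D_v$ nor $\nu(v\xi)$ changes when a constant is added to $v$.

For $\theta\in(0,1]$, let $\cV_\theta$ consist of the functions $g'-g-\nu(g'-g)$, where $(f',g')$ are potentials for $(\mu',\nu)$ and $\mu'\geq\theta P$ is any probability measure on $\Omega$. This class is deterministic, is bounded by a constant, and contains $0$. It also contains a maximizer in \eqref{eq:Gamma} for $t=1-\theta$. For $v\in\cV_\theta$, the minimizer $a_v(x)$ in $D_v(x)$ satisfies $z+a_v\oplus v=f'\oplus g'-c$. By Lemma~\ref{le:density},
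\begin{equation}\label{eq:K}
\varrho(z+a_v\oplus v)\le K:=N/\theta.
\end{equation}

\begin{lemma}\label{le:entropy}
For $A\le1$, we have $H(\cV_\theta,A)\lesssim A^{-d}\log\bigl(2(1+\ell/A)/\theta\bigr)$.
\end{lemma}

\begin{proof}
The Voronoi cells $U_1,\dots,U_k$ of a maximal $A$-separated subset of $\Omega$ have diameter at most $2A$, and $P(U_i)\asymp A^d\asymp1/k$. Let $z'=f'\oplus g'-c$ belong to some $\mu'\geq\theta P$. By \eqref{eq:incr} and Lemma~\ref{le:density},
\[
\varrho(z'-A)\le(1-\eta)\varrho(z'),\qquad\eta:=C^{-1}\min\{1,A\theta^{p-1}/\ell\}.
\]
Label $(f',\mu')$ by a nearest point to $f'$ in an $A$-net of $\cL$, together with the integers $\lfloor\mu'(U_i)/(\eta\theta P(U_i))\rfloor$. These $k$ integers have sum at most $Ck/(\eta\theta)$. Hence there are at most $(C/(\eta\theta))^k$ such vectors and $e^{Ck}$ net points.

Suppose that $(f'',\mu'')$ has the same label. Then $(1-\eta)\mu''(U_i)\le\mu'(U_i)$ and $\|f'-f''\|_\infty\le2A$. Thus, for every $y$,
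\[
\int\varrho\bigl(f''+g'(y)-CA-c(\cdot,y)\bigr)d\mu''\le\sum_i\mu''(U_i)\inf_{U_i}\varrho\bigl(z'(\cdot,y)-A\bigr)\le1.
\]
By \eqref{eq:foc}, $g''\geq g'-CA$. By symmetry, $\|g'-g''\|_\infty\le CA$, and rescaling $A$ gives the claim.
\end{proof}

\begin{lemma}[Second-order term]\label{le:iso}
There is a universal constant $\eta_0\in(0,1]$ such that
\[
\EE\sup_{v\in\cV_\theta}\bigl\{\eta_0PD_v-\hP D_v\bigr\}\lesssim\frac Rn\,\theta^{1/d-1}\log^2(2/\theta).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: A formula for $D_v$.} Fix $v\in\cV_\theta$ and $x\in\Omega$, and put
\[
J_\pm(a,y):=\min\bigl\{K,\ \bigl(\varrho(z(x,y)+a+v(y))-\rho(x,y)\bigr)_\pm\bigr\},\qquad m_\pm(a):=\int J_\pm(a,y)\,d\nu(y).
\]
The function $m_+$ is nondecreasing, and $m_-\le1$ is nonincreasing. The truncation at $K$ never affects $J_-$. By \eqref{eq:K}, it does not affect $J_+$ for $a\le a_v(x)$. Hence $m_+=m_-$ at $a_v(x)$, by the first-order condition. With $m:=\min\{m_+,m_-\}$, Fubini's theorem gives
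\[
D_v(x)=\int_{-\infty}^{a_v(x)}m_+\,da+\int_{a_v(x)}^\infty m_-\,da=\int_\R m(a)\,da.
\]

\emph{Step 2: Subsampling.} For $\tau\in\{1,\frac12,\frac14,\dots\}$, let $S$ be an i.i.d.\ sample of size $M=\lceil16K/\tau\rceil$ from $\nu$, independent of $\hP$. Let $\widetilde m_\pm(a)$ be the average of $J_\pm(a,\cdot)$ over $S$. Let $\Lambda_{\tau,v}(x)$ be the length of the interval
\[
\{a:\min\{\widetilde m_+(a),\widetilde m_-(a)\}\geq\tau/2\}.
\]
Fix $a$. If $m(a)\geq\tau$, Chebyshev's inequality shows that $a$ lies in this interval with probability at least $1/2$. If $\tau\geq2e\,m(a)$, Chernoff's bound shows that this probability is at most $(2e\,m(a)/\tau)^{M\tau/(2K)}\le(2e\,m(a)/\tau)^2$. Summing over $\tau$ and integrating over $a$, we find that
\begin{equation}\label{eq:sub}
\tfrac14D_v(x)\le\sum_\tau\tau\,\EE_S\Lambda_{\tau,v}(x)\le C_0D_v(x)
\end{equation}
with a universal constant $C_0\geq 1$. We have $\Lambda_{\tau,v}\le2\|v\|_\infty\lesssim1$. By the monotonicity of $\widetilde m_\pm$, we also have $|\Lambda_{\tau,v}-\Lambda_{\tau,v'}|\le2\max_S|v-v'|$.

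\emph{Step 3: A union bound.} Fix $\tau$ and $S$, and let $H_S(A)$ be the entropy of $\cV_\theta$ in $\ell^\infty(S)$. For each dyadic $A\lesssim1$, let $v_A$ be a nearest point to $v$ in a minimal $A/8$-net for this norm. Put $E_A:=\{\Lambda_{\tau,v_A}\geq3A/4\}$. Then $\{\Lambda_{\tau,v}\geq A\}\subset E_A\subset\{\Lambda_{\tau,v}\geq A/2\}$, so that
\[
\Lambda_{\tau,v}\le\sum_AA\one_{E_A}\le4\Lambda_{\tau,v}.
\]
Any fixed set $E$ satisfies $\EE\exp(n[\frac12P(E)-\hP(E)])\le1$. The expected maximum of $\frac12P(E)-\hP(E)$ over $e^H$ sets is therefore at most $H/n$. Consequently,
\begin{equation}\label{eq:union}
\EE\sup_{v\in\cV_\theta}\bigl\{\tfrac12P\Lambda_{\tau,v}-4\hP\Lambda_{\tau,v}\bigr\}\le\frac1n\sum_AA\,H_S(A/8).
\end{equation}

Put $A_*:=M^{-1/d}\asymp\ell(\theta\tau)^{1/d}$. For $A\geq A_*$, Lemma~\ref{le:entropy} gives $H_S(A)\lesssim A^{-d}\log\frac2{\theta\tau}$. For $A<A_*$, covering cubes in $\R^M$ gives $H_S(A)\le H_S(A_*)+M\log(3A_*/A)$. The sum in \eqref{eq:union} is thus of order at most $M^{1-1/d}\log\frac2{\theta\tau}$ if $d\geq2$, and $\log M\,\log\frac2{\theta\tau}$ if $d=1$. In both cases it is at most
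\[
CR\,(\theta\tau)^{1/d-1}\log^2\tfrac2{\theta\tau}.
\]
Multiply \eqref{eq:union} by $\tau$, average over $S$ and sum over $\tau$. The series converges, and \eqref{eq:sub} yields the claim with $\eta_0=1/(32C_0)$.
\end{proof}

\begin{lemma}[Linear term]\label{le:linear}
Let $\eta:=\eta_0/2$. If $n\geq8N/\eta$, then
\[
\EE\sup_{v\in\cV_\theta}\bigl\{\nu(v\xi)-\eta PD_v\bigr\}\lesssim\frac Rn\log(2/\theta).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: An auxiliary problem.} For Borel $\beta:\Omega'\to[\frac12,\frac32]$ with $\nu\beta=1$, set
\[
W(\beta):=\sup_v\bigl\{\nu(v(\beta-1))-PD_v\bigr\}=\sup_{u,v}\Bigl\{\nu(v(\beta-1))-\int\Delta(u\oplus v)\,dP\,d\nu\Bigr\}.
\]
This function is convex and $W(1)=0$. The best $u$ for a given $v$ makes $f+u$ an $L$-Lipschitz function, so we may restrict to $f+u\in\cL$. After maximizing over $v$, the objective is continuous in $u$. By the Arzel\`a--Ascoli theorem, there is a maximizer $(u_\beta,v_\beta)$.

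The first-order conditions state that $z_\beta:=z+u_\beta\oplus v_\beta$ satisfies $\int\varrho(z_\beta)\,d\nu=1$ and $\int\varrho(z_\beta)\,dP=\beta$. The first holds for every $x$ by continuity, and the second for every $y$ by the choice of $v_\beta$. Thus $z_\beta$ is admissible. Moreover, $v_\beta$ is a subgradient of $W$ at $\beta$.

Suppose that $\nu|\beta'-\beta|\le\delta$ and $|\beta'-\beta|\le N\delta$. For small $\delta$, Theorem~\ref{th:stab} with $h=z_{\beta'}-z_\beta$ gives
\begin{equation}\label{eq:W}
W(\beta')-W(\beta)-\nu\bigl(v_\beta(\beta'-\beta)\bigr)\le\nu\bigl((v_{\beta'}-v_\beta)(\beta'-\beta)\bigr)\lesssim R\delta^2.
\end{equation}
By \eqref{eq:subdiv}, the left-hand side is $O(R\delta^2)$ for every $\delta$.

\emph{Step 2: The stopped noise.} For each $y$, consider the martingale $\xi_k(y):=\frac1n\sum_{i\le k}(1-\rho(X_i,y))$, so that $\xi_n=\xi$. Let $k_*(y)$ be the first $k$ with $|\xi_k(y)|>\eta/8$, or $\infty$ if there is none. Put $\zeta_k:=\xi_{\min\{k,k_*\}}$. The increments are at most $N/n\le\eta/8$, so $|\zeta_k|\le\eta/4$. Hence
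\[
\beta_k:=1+(\zeta_k-\nu\zeta_k)/\eta
\]
is a martingale with values in $[\frac12,\frac32]$ and $\nu\beta_k=1$. Its increments satisfy the conditions of Step~1 with $\delta=4/(\eta n)$. Summing \eqref{eq:W} gives $\EE W(\beta_n)\lesssim R/n$. As $\nu v=0$ for $v\in\cV_\theta$,
\[
\nu(v\xi)-\eta PD_v\le\eta W(\beta_n)+\nu\bigl(v(\xi-\zeta_n)\bigr).
\]
It remains to bound the expected supremum of the last term.

\emph{Step 3: The remainder.} Since $P\rho(\cdot,y)^2\le N$, Kolmogorov's inequality gives $\PP(k_*(y)\le n)\lesssim N/n$. Hence $b:=\nu(k_*\le n)$ satisfies $\EE b\lesssim N/n$. Conditioning at the time $k_*(y)$ also gives
\[
\EE|\xi(y)-\zeta_n(y)|\le\PP(k_*(y)\le n)\sqrt{N/n}\lesssim N/n.
\]

Approximate $v$ in nets of $\cV_\theta$ at the scales $A=\ell,2\ell,4\ell,\dots$, ending with the net $\{0\}$ at a constant scale. The error at scale $\ell$ contributes at most $\ell\,\EE\,\nu|\xi-\zeta_n|\lesssim R/n$. The difference $w$ between the approximations at scales $A$ and $2A$ satisfies $|w|\le3A$. It ranges over at most $e^{H}$ functions, where $H\lesssim A^{-d}\log(2/\theta)$ by Lemma~\ref{le:entropy}. For fixed $w$,
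\[
M_w:=\nu\bigl(w(\xi-\zeta_n)\bigr)=\frac1n\sum_{k=1}^n\int_{\{k_*<k\}}w(y)\bigl(1-\rho(X_k,y)\bigr)d\nu(y)
\]
is a sum of martingale differences bounded by $6A/n$. By Jensen's inequality and \eqref{eq:foc}, their conditional variances add up to at most $9A^2b/n$. Using $e^t\le1+t+t^2$ for $|t|\le1$, we get $\EE\exp(sM_w-9s^2A^2b/n)\le1$ for $0<s\le n/(6A)$. Choosing $s=\frac n{6A}(\ell/A)^{d/2}$ yields
\[
\EE\max_wM_w\le\frac{9sA^2\,\EE b}n+\frac Hs\lesssim\frac{\ell^{1-d}}n\,(A/\ell)^{1-d/2}\log(2/\theta).
\]
The sum over $A$ is $O(\frac Rn\log(2/\theta))$. For $d\geq3$, this holds because the series is geometric. For $d\le2$, it follows from \eqref{eq:R} and $1-d/2\le1-(d-1)/p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:P}]
Suppose first that $n<8N/\eta$, so that $n\lesssim\ell^{-d}$. Lemma~\ref{le:unif} with $\gamma=d$ bounds $n\B_n^{(1)}(\nu)$ by a constant times $\ell^{-1/2}$, $\ell^{-1}\log(e/\ell)$ or $\ell^{1-d}$, for $d=1$, $d=2$ or $d\geq3$, respectively. Each of these is $O(R)$.

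Now let $n\geq8N/\eta$. Denote by $Z_\theta\geq0$ and $Z'_\theta\geq0$ the suprema in Lemmas~\ref{le:linear} and~\ref{le:iso}. Let $\theta\le1/2$ and $t=1-\theta$, and let $v\in\cV_\theta$ attain the maximum in \eqref{eq:Gamma}. Since $\Gamma(t)\geq0$,
\[
\eta_0PD_v-Z'_\theta\le\mu_tD_v\le t\,\nu(v\xi)\le\tfrac{\eta_0}2PD_v+Z_\theta.
\]
Hence $PD_v\lesssim Z_\theta+Z'_\theta$. Using the same $v$ as a competitor in $\Gamma(1-2\theta)$ gives
\[
\Gamma(1-\theta)-\Gamma(1-2\theta)\le\theta\bigl(\nu(v\xi)-\hP D_v+PD_v\bigr)\lesssim\theta\,(Z_\theta+Z'_\theta).
\]
Sum over $\theta=\frac12,\frac14,\dots$. As $\Gamma$ is continuous and $\Gamma(0)=0$, the two lemmas yield
\[
\B_n^{(1)}(\nu)=\EE\Gamma(1)\lesssim\frac Rn\sum_\theta\theta^{1/d}\log^2(2/\theta)\lesssim\frac Rn.\qedhere
\]
\end{proof}

\section{Proofs of Section~\ref{se:lower}}\label{ap:lower}

We test the dual problem with perturbations that depend on the sample, as is customary in random matching \cite{AKT}.

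\begin{proof}[Proof of Proposition~\ref{pr:lower}]
By translation invariance, the potentials are constant, and $\rho=\varrho(a-c)$ for some $a\in\R$. Lemma~\ref{le:density} gives $\varrho(a)\le N$, and also $a\lesssim\ell$ if $p>1$. Therefore
\[
I:=\int_{\R^d}|x|\,\varrho(a-|x|)\,dx\lesssim\ell.
\]
Write $\bar u(y):=\int u(x)\rho(x,y)\,dP(x)$. Let $u$ be a bounded function that may depend on $\hQ$, and put $h(x,y)=u(x)-u(y)$. By \eqref{eq:split} and \eqref{eq:expand},
\begin{equation}\label{eq:test}
\B_n\geq\EE\Bigl[(Q-\hQ)\bar u-\int\Delta(h)\,dP\,d\hQ\Bigr].
\end{equation}

\emph{Proof of \eqref{eq:lower}.} Suppose that $u$ is $t$-Lipschitz on the torus, with $t\le1/2$. Then
\[
\Delta(h)\le tc\,\bigl[\varrho(a-(1-t)c)-\varrho(a-(1+t)c)\bigr].
\]
Extending the integral to $\R^d$ and rescaling, we obtain for every $y$
\[
\int\Delta(h)\,dP\le t\bigl[(1-t)^{-d-1}-(1+t)^{-d-1}\bigr]I\lesssim t^2\ell.
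\]

Divide the torus into $r^{-d}$ cubes of side $r$. Let $\varphi_j$ be the distance to the boundary of the $j$th cube inside that cube, and zero outside. Then $0\le\bar\varphi_j\le r$ and $|\bar\varphi_j-\varphi_j|\le I\le r/32$, provided that $r\geq C\ell$. Moreover, $\varphi_j\geq r/4$ on a set of volume $(r/2)^d$, and $\varphi_j\le r/8$ on a set of volume at least $1/4$. Thus $s^2:=\operatorname{Var}_Q\bar\varphi_j\gtrsim r^{d+2}$.

The variable $U_j:=(Q-\hQ)\bar\varphi_j$ has $\EE U_j^2=s^2/n$. Since $nr^d\geq1$, it also has $\EE U_j^4\le3s^4/n^2+r^2s^2/n^3\lesssim s^4/n^2$. By H\"older's inequality, $\EE|U_j|\gtrsim s/\sqrt n$. The function $u=t\sum_j\operatorname{sign}(U_j)\varphi_j$ is $t$-Lipschitz, so \eqref{eq:test} gives
\[
\B_n\geq C^{-1}t\,r^{1-d/2}n^{-1/2}-Ct^2\ell.
\]
Optimizing over $t\le1/2$ proves \eqref{eq:lower}.

\emph{The case $(p,d)=(1,2)$.} Let $(e_k)$ be the real orthonormal trigonometric functions with frequencies $0<|k|\le1/(C\eps)$. As the kernel $\rho$ is even and $I\lesssim\eps$, we have $\bar e_k=\lambda_ke_k$ with $\lambda_k\geq1/2$ when $C$ is large. Put $U_k:=(Q-\hQ)e_k$, and for a constant $t>0$ define
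\[
u:=t\sum_k\frac{U_k}{\eps|k|^2}\,e_k,\qquad\Sigma:=\sum_k\frac1{\eps|k|^2}\asymp\frac{\log(e/\eps)}\eps.
\]
Then $\EE(Q-\hQ)\bar u\geq t\Sigma/(2n)$.

Fix $\eps$ and let $n\to\infty$. The event $\{\|u\|_\infty>\eps/2\}$ has exponentially small probability, and all terms in \eqref{eq:test} are bounded. Outside this event, $\Delta(h)\le\rho h^2/\eps$. The integral $\int\rho h^2\,dP\,d\hQ$ is a quadratic form in finitely many $U_k$, so replacing $\hQ$ by $Q$ changes its expectation by $O(n^{-3/2})$. Finally, $\int\rho c^2\,dP\lesssim\eps^2$ gives
\[
\EE\int\frac{\rho h^2}\eps\,dP\,dQ\lesssim\eps\,\EE\,P|\nabla u|^2\lesssim\frac{t^2\Sigma}n.
\]
For a small constant $t$, \eqref{eq:test} yields $\liminf_nn\B_n\gtrsim\Sigma$.
\end{proof}

\end{document}
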